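\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\bino}{bin}
\DeclareMathOperator{\supp}{Supp}
\newcommand{\ve}{\varepsilon}

\title{Existence and classification of $W_{1,+}$-geodesics\\ between arbitrary probability measures on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hillion constructed solutions of a discrete Benamou-Brenier equation, called $W_{1,+}$-geodesics, between finitely supported probability distributions on a locally finite graph. We prove that they exist between any two probability distributions, with no condition on supports, moments or entropies, and we find all of them: they are mixtures of binomial distributions, and there is exactly one for each first cohomology class of the oriented graph. \\
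Whenever the distance $W_1$ is finite, we also prove that each positive optimal flow is the total flux of exactly one $W_{1,+}$-geodesic. This uniqueness can fail for distributions with tails of order $1/R$.
\end{abstract}

\section{Introduction}

Two probability measures on a Riemannian manifold are joined by a geodesic for the Wasserstein distance $W_2$. Benamou and Brenier~\cite{BB} described such a curve by a density and a velocity field, and the convexity of the entropy along it is the basis of the theory of Ricci curvature bounds of Sturm~\cite{Sturm} and Lott-Villani~\cite{LV}.

\medskip

On a graph there are no non-constant $W_2$-geodesics, whereas $W_1$-geodesics are usually far from unique (see~\cite{MJ} for a recent description). Hillion~\cite{Hil1} proposed a way of selecting some of them. Given two distributions $f_0,f_1$, he orients the edges which are used by $W_1$-optimal transport, and looks for functions $f_t$, $g_t>0$ and $h_t$, defined on vertices, oriented edges and oriented triples, such that
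\begin{equation}\label{eq:BB}
\frac{\partial}{\partial t} f_t=-\nabla g_t \ , \quad \frac{\partial}{\partial t} g_t=-\nabla h_t \ , \quad f_t(y)\,h_t(xyz)=g_t(xy)\,g_t(yz).
\end{equation}
A $W_1$-geodesic equipped with such functions is called a $W_{1,+}$-geodesic. The main result of~\cite{Hil1} is the following:

\begin{thm}[Hillion]
Two finitely supported probability distributions on a connected, locally finite graph are joined by a $W_{1,+}$-geodesic, and any such geodesic is a mixture of binomial distributions.
\end{thm}

In~\cite{Hil2}, still for finite supports, Hillion singles out a canonical $W_{1,+}$-geodesic and studies the entropy along it. Closely related curves were obtained by L\'eonard~\cite{Leo} as limits of entropic interpolations of slowed down random walks. He allows infinite supports, under integrability assumptions on the walk and on the marginals which make an entropy minimization problem finite. These curves are used, between distributions with bounded support, in the theory of entropic curvature of Samson and Rapaport~\cite{Sam,RS}.

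\medskip

Two tools of~\cite{Hil1} are lost when the supports are infinite. The structure theorem rests on oriented paths which cannot be extended, and there may be none, already on $\mathbb{Z}$. The existence theorem rests on minimizing a functional which contains the mean of $\log (d(x,y)!)$, and this may be infinite even when $W_1(f_0,f_1)$ is finite.

\medskip

In this paper we remove every assumption on $f_0,f_1$ and classify the solutions of~\eqref{eq:BB}. When $W_1(f_0,f_1)=\infty$, optimal couplings are replaced by cyclically monotone ones, as in McCann's work~\cite{McC}. Let $G_+$ be the graph of vertices and oriented edges used by the transport. We attach two invariants to a $W_{1,+}$-geodesic. Its \emph{circulation} is the class of $\log (g_t(xy)/f_t(x))$ in the space $H^1(G_+,\mathbb{R})$ of functions on oriented edges modulo gradients; we will see that it does not depend on $t$. Its \emph{total flux} is the function $\int_0^1 g_t\,dt$.

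\begin{thm}\label{th:main}
Let $f_0,f_1$ be any two probability distributions on a connected, locally finite graph.
\begin{enumerate}
\item There exists a $W_{1,+}$-geodesic from $f_0$ to $f_1$, and any such geodesic is a mixture of binomial distributions.
\item The circulation is a bijection from the set of these geodesics onto $H^1(G_+,\mathbb{R})$. In particular, the geodesic is unique if and only if $G_+$ is a forest.
\item If $W_1(f_0,f_1)<\infty$, the total flux is a bijection from the set of these geodesics onto the set of positive summable functions $m$ on oriented edges such that $\nabla m=f_0-f_1$.
\end{enumerate}
The hypothesis of the third point cannot be dropped: on some graph of bounded degree, there are two distributions with tails $O(1/R)$ which are joined by two distinct $W_{1,+}$-geodesics having the same total flux.
\end{thm}

For finite supports, the two bijections can be derived from Hillion's structure theorem and the finite-dimensional theory of matrix scaling and log-linear models~\cite{Sin,Birch}. The difficulty is at infinity, and the last assertion shows that the finite-dimensional picture does not always survive there. Our existence proofs follow an idea of Bernton, Ghosal and Nutz~\cite{BGN,GNB}, which is to pass to the limit in multiplicative identities rather than in a minimization problem. Their well-posedness theorem concerns positive kernels, whereas ours have zeros. For the distance cost on the real line, an entropic selection theorem valid for all marginals is due to Ley~\cite{Ley}.

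\begin{itemize}
\item In Section~\ref{sec:Definition} we extend the $W_1$-orientation to arbitrary distributions, define $W_{1,+}$-geodesics and show that their circulation is conserved.
\item In Section~\ref{sec:Structure} we identify $W_{1,+}$-geodesics with certain Gibbs measures on finite oriented paths (Theorem~\ref{th:structure}). Bernstein's theorem on absolutely monotone functions takes the place of the polynomial structure found in~\cite{Hil1}.
\item In Section~\ref{sec:Existence} we prove existence and uniqueness with prescribed circulation (Theorem~\ref{th:circ}) and with prescribed flux (Theorem~\ref{th:flux}), and we construct the counterexample (Theorem~\ref{th:counter}). We end by showing that, for all marginals, $W_{1,+}$-geodesics are exactly the zero-temperature limits of entropic interpolations, a link whose study was left open in~\cite{Hil1}.
\end{itemize}

\section{The discrete Benamou-Brenier condition for general measures}\label{sec:Definition}

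Throughout, $G$ is a connected, locally finite graph with graph distance $d$, and $f_0,f_1$ are probability distributions on $G$ with supports $S_0,S_1$. A path $\gamma=(\gamma_0,\ldots,\gamma_n)$ has length $L(\gamma)=n\geq 0$ and endpoints $e_0(\gamma)=\gamma_0$, $e_1(\gamma)=\gamma_n$. The finite set of geodesics from $x$ to $y$ is $\Gamma_{x,y}$. We write $\bino_{n,t}(k):=\binom{n}{k}t^k(1-t)^{n-k}$.

\medskip

The set $\Pi(f_0,f_1)$ of couplings is tight, hence compact in $\ell^1$. The cost of a coupling $\pi$ is $\sum d(x,y)\pi(x,y)$, and $W_1(f_0,f_1)\in[0,\infty]$ is the infimum of the costs.

\subsection{Monotone couplings}

A \emph{cycle} is a finite sequence of couples $(x_1,y_1),\ldots,(x_p,y_p)$, with the convention $x_{p+1}=x_1$. It \emph{lies in} a set $D\subset G\times G$ if $D$ contains all the couples $(x_i,y_i)$ and $(x_{i+1},y_i)$.

\begin{lem}\label{lem:cycle}
Let $\pi,\pi'\in\Pi(f_0,f_1)$ and suppose that $\pi'(x_1,y_1)>\pi(x_1,y_1)$. There is a cycle starting with $(x_1,y_1)$ such that $\pi'(x_i,y_i)>\pi(x_i,y_i)$ and $\pi'(x_{i+1},y_i)<\pi(x_{i+1},y_i)$ for every $i$.
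\end{lem}

\begin{proof}
Take two disjoint copies of $G$, one for each coordinate. Draw an arc of weight $|\pi'(x,y)-\pi(x,y)|$ from $x$ to $y$ if $\pi'(x,y)>\pi(x,y)$, and from $y$ to $x$ if $\pi'(x,y)<\pi(x,y)$. At every point the incoming and outgoing weights are equal, and the total weight is finite. Hence the weight entering any set equals the weight leaving it. No arc leaves the set of points which can be reached from $y_1$, so no arc enters it. It therefore contains $x_1$.
\end{proof}

A coupling is \emph{monotone} if $\sum_i d(x_i,y_i)\leq\sum_i d(x_{i+1},y_i)$ whenever all the $(x_i,y_i)$ belong to its support. We denote by $\Pi_1(f_0,f_1)$ the set of monotone couplings. For a $1$-Lipschitz function $u:G\to\mathbb{Z}$ we set
$$D_u:=\{(x,y) \ : \ u(y)-u(x)=d(x,y)\}.$$

\begin{prop}\label{prop:potential}
There is a $1$-Lipschitz function $u:G\to\mathbb{Z}$ such that $D_u$ carries a coupling of $f_0$ and $f_1$. For any such $u$:
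\begin{enumerate}
\item $\Pi_1(f_0,f_1)$ is the set of couplings of $f_0,f_1$ carried by $D_u$.
\item If a coupling of two probability distributions $\mu,\nu$ is carried by $D_u$, its cost is $W_1(\mu,\nu)$.
\item If $W_1(f_0,f_1)<\infty$, then $\Pi_1(f_0,f_1)$ is the set of optimal couplings.
\end{enumerate}
\end{prop}

\begin{proof}
Approximate $f_0,f_1$ in $\ell^1$ by finitely supported distributions. Kantorovich duality gives couplings $\pi_k$ of the approximations and $1$-Lipschitz functions $u_k$, vanishing at a fixed vertex, such that $u_k(y)-u_k(x)=d(x,y)$ on $\supp(\pi_k)$. Replacing $u_k$ by its integer part preserves these properties. Along a subsequence, $u_k\to u$ pointwise and $\pi_k\to\pi\in\Pi(f_0,f_1)$ by tightness, and $\pi$ is carried by $D_u$.

\medskip

A coupling carried by $D_u$ is monotone, since on its support $\sum d(x_i,y_i)=\sum (u(y_i)-u(x_{i+1}))\leq\sum d(x_{i+1},y_i)$. Conversely, let $\pi$ be carried by $D_u$, let $\pi'$ be monotone, and suppose that $\pi'(x_1,y_1)>0=\pi(x_1,y_1)$. The cycle given by Lemma~\ref{lem:cycle} satisfies
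$$\sum_i d(x_i,y_i)\leq\sum_i d(x_{i+1},y_i)=\sum_i (u(y_i)-u(x_i)),$$
which forces $(x_1,y_1)\in D_u$. This proves the first point.

\medskip

Let $u_N:=\max(-N,\min(u,N))$. The mean of $u_N(y)-u_N(x)$ is the same for all couplings of $\mu,\nu$, so it is at most $W_1(\mu,\nu)$. On $D_u$ this function is non-negative and increases to $d(x,y)$, which gives the second point. If $W_1(f_0,f_1)<\infty$ and $\pi'$ is optimal, dominated convergence then shows that $u(y)-u(x)$ has $\pi'$-mean $W_1(f_0,f_1)$. Thus $\pi'$ is carried by $D_u$.
\end{proof}

\subsection{The $W_1$-orientation and lifts}

We fix $u$ as in Proposition~\ref{prop:potential}, and let $\mathcal{C}$ be the union of the supports of the monotone couplings. For finite supports, the next definition is the orientation of~\cite{Hil1}.

\begin{defi}
We write $x\to y$ if $x,y$ are consecutive vertices, in this order, of a geodesic $\gamma$ with $(e_0(\gamma),e_1(\gamma))\in\mathcal{C}$. The vertices of all such geodesics, together with the oriented edges, form the graph $G_+$. We denote by $E(G)$ the set of oriented edges, by $T(G)$ the set of triples $x\to y\to z$, and by $\Gamma$ the set of oriented paths from $S_0$ to $S_1$, length zero being allowed.
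\end{defi}

The function $u$ increases by one along each oriented edge. Hence oriented paths are geodesics whose couples of endpoints belong to $D_u$. We write $x\leq y$ if there is an oriented path from $x$ to $y$. Every vertex and every edge of $G_+$ lies on a path of $\Gamma$. The divergence operators are
$$\nabla g(x):=\sum_{y:x\to y}g(xy)-\sum_{y:y\to x}g(yx) \ , \quad \nabla h(xy):=\sum_{z:y\to z}h(xyz)-\sum_{z:z\to x}h(zxy).$$

\begin{defi}
A lift is a probability distribution $\eta$ on $\Gamma$ under which $e_0$ has law $f_0$ and $e_1$ has law $f_1$. Its flux $m_\eta(xy)$ is the probability that the path uses the edge $(xy)$.
\end{defi}

The joint law $\pi_\eta$ of $(e_0,e_1)$ is carried by $D_u$, so it is monotone and
\begin{equation}\label{eq:length}
\nabla m_\eta=f_0-f_1 \ , \quad \sum_{(xy)\in E(G)}m_\eta(xy)=\sum_{\gamma\in\Gamma}L(\gamma)\eta(\gamma)=W_1(f_0,f_1).
\end{equation}
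Only finitely many paths of $\Gamma$ have their endpoints in a given finite set, so the set of lifts is compact in $\ell^1$.

\begin{lem}\label{lem:markov}
Let $m:E(G)\to(0,\infty)$ satisfy $\nabla m=f_0-f_1$, and suppose that the sum of $m(xy)$ over the edges with $u(x)=N$ tends to $0$ as $N\to+\infty$. Then $m$ is the flux of a lift which charges every path of $\Gamma$.
\end{lem}

\begin{proof}
The function $M(z):=f_0(z)+\sum_{x\to z}m(xz)=f_1(z)+\sum_{z\to y}m(zy)$ is positive on $G_+$. Consider the Markov chain with initial law $f_0$ which, from $z$, stops with probability $f_1(z)/M(z)$ and jumps to $y$ with probability $m(zy)/M(z)$. It visits each vertex at most once. The probability $\bar M(z)$ of visiting $z$ is the smallest non-negative solution of
$$X(z)=f_0(z)+\sum_{x\to z}X(x)\frac{m(xz)}{M(x)}.$$
Since $M$ is a solution, $\bar M\leq M$, and each edge $(xy)$ is used with probability at most $m(xy)$. A trajectory which never stops uses an edge with $u(x)=N$ for every large $N$, so this event has probability zero. Thus $\sum_z\bar M(z)f_1(z)/M(z)=1$, and $\bar M=M$ on $S_1$. If $M-\bar M$ were positive at some vertex $x$, the equation would make it positive at every $z\geq x$, hence somewhere on $S_1$. So $\bar M=M$, and the law of the trajectory is the required lift.
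\end{proof}

\begin{prop}\label{prop:full}
The set $\mathcal{C}$ is the support of a coupling, and $\Gamma=\bigcup_{(x,y)\in\mathcal{C}}\Gamma_{x,y}$.
\end{prop}

\begin{proof}
A monotone coupling gives a lift by spreading the mass of each couple uniformly over its geodesics. So each oriented edge is charged by some lift, and a countable convex combination gives a lift with positive flux $m$. The sum of $m(xy)$ over the edges with $u(x)=N$ is at most $f_1(\{u>N\})$. By Lemma~\ref{lem:markov}, some lift $\eta$ charges all of $\Gamma$. As $\pi_\eta$ is monotone, every path of $\Gamma$ joins a couple of $\mathcal{C}$. The converse inclusion holds by definition, and it follows that $\supp(\pi_\eta)=\mathcal{C}$.
\end{proof}

\subsection{$W_{1,+}$-geodesics and their circulation}

\begin{defi}\label{def:geod}
A $W_{1,+}$-geodesic from $f_0$ to $f_1$ consists of a pointwise continuous curve $(f_t)_{t\in[0,1]}$ of probability distributions with these endpoints, and of functions $g_t$ on $E(G)$ and $h_t$ on $T(G)$, $0<t<1$, such that:
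\begin{enumerate}
\item $W_1(f_s,f_t)=(t-s)W_1(f_0,f_1)$ for $s<t$, as an equality in $[0,\infty]$.
\item $g_t>0$ on $E(G)$.
\item $f_t$ and $g_t$ are pointwise differentiable on $(0,1)$ and satisfy~\eqref{eq:BB} there.
\end{enumerate}
\end{defi}

As in~\cite{Hil1}, the families $(g_t)$ and $(h_t)$ are part of the data. Positivity can only be required on the open interval, as one sees with two Dirac masses at distance $2$.

\medskip

A \emph{weight} is a function $w:E(G)\to(0,\infty)$. We write $w(\gamma)$ for its product over the edges of an oriented path. Two weights are \emph{equivalent} if $w'(xy)=w(xy)\lambda(y)/\lambda(x)$ for a positive function $\lambda$. Taking logarithms identifies the set of equivalence classes with $H^1(G_+,\mathbb{R})$.

\begin{prop}\label{prop:PQ}
Suppose that $(f_t,g_t,h_t)$ satisfies Definition~\ref{def:geod}, except possibly its first point. Then $f_t=0$ outside $G_+$, and there are a weight $w$ and positive functions $P_t,Q_t$ on $G_+$, $0<t<1$, such that
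\begin{equation}\label{eq:fgh}
f_t(x)=P_t(x)Q_t(x) \ , \quad g_t(xy)=P_t(x)w(xy)Q_t(y) \ , \quad h_t(xyz)=P_t(x)w(xy)w(yz)Q_t(z),
\end{equation}
\begin{equation}\label{eq:PQ}
\frac{\partial}{\partial t}P_t(z)=\sum_{x\to z}P_t(x)w(xz) \ , \quad \frac{\partial}{\partial t}Q_t(z)=-\sum_{z\to y}w(zy)Q_t(y).
\end{equation}
\end{prop}

\begin{proof}
If $z$ has both an incoming and an outgoing edge, the last equation of~\eqref{eq:BB} gives $f_t(z)>0$. If it has edges of only one kind, $f_t(z)$ is strictly monotone, hence positive on $(0,1)$. If it has none, $f_t(z)=f_0(z)$, which is positive exactly when $z\in G_+$. We can thus define on $G_+$ the continuous functions
$$V_{+,t}(z):=\sum_{z\to y}\frac{g_t(zy)}{f_t(z)} \ , \quad V_{-,t}(z):=\sum_{x\to z}\frac{g_t(xz)}{f_t(z)}.$$
Equations~\eqref{eq:BB} become
$$\frac{\partial}{\partial t}\log f_t(z)=V_{-,t}(z)-V_{+,t}(z) \ , \quad \frac{\partial}{\partial t}\log g_t(xy)=V_{-,t}(x)-V_{+,t}(y).$$
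Set $P_t:=f_{1/2}\exp(\int_{1/2}^tV_{-,s}ds)$ and $Q_t:=\exp(-\int_{1/2}^tV_{+,s}ds)$. Then $f_t=P_tQ_t$, and $g_t(xy)/(P_t(x)Q_t(y))$ is a constant, which we call $w(xy)$. The formula for $h_t$ follows from~\eqref{eq:BB}. Substituting~\eqref{eq:fgh} in $\partial_tP_t=V_{-,t}P_t$ and $\partial_tQ_t=-V_{+,t}Q_t$ gives~\eqref{eq:PQ}.
\end{proof}

The velocity field $g_t(xy)/f_t(x)=w(xy)Q_t(y)/Q_t(x)$ is equivalent to $w$ at all times. The circulation is therefore well defined, and it is the class of $w$.

\section{Binomial mixtures and Gibbs lifts}\label{sec:Structure}

\begin{defi}
A lift $\eta$ is a Gibbs lift with weight $w$ if there are positive functions $a$ on $S_0$ and $b$ on $S_1$ such that
\begin{equation}\label{eq:gibbs}
\forall\gamma\in\Gamma \ , \quad \eta(\gamma)=\frac{a(e_0(\gamma))\,w(\gamma)\,b(e_1(\gamma))}{L(\gamma)!}.
\end{equation}
\end{defi}

It is then also a Gibbs lift with any equivalent weight. Extending $a$ and $b$ by zero, we associate to~\eqref{eq:gibbs} the following series, indexed by oriented paths in $G_+$:
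\begin{equation}\label{eq:series}
P_t(z)=\sum_{\alpha:\,e_1(\alpha)=z}a(e_0(\alpha))w(\alpha)\frac{t^{L(\alpha)}}{L(\alpha)!} \ , \quad
Q_t(z)=\sum_{\beta:\,e_0(\beta)=z}w(\beta)b(e_1(\beta))\frac{(1-t)^{L(\beta)}}{L(\beta)!}.
\end{equation}

We will need a classical theorem of Bernstein (see~\cite[Chapter IV]{Widder}), whose short proof we recall.

\begin{lem}\label{lem:bernstein}
If $\phi$ is smooth on $(0,1)$ and $\phi^{(k)}\geq0$ for all $k\geq0$, then $\phi(t)=\sum_k\phi^{(k)}(0^+)t^k/k!$ on $(0,1)$.
\end{lem}

\begin{proof}
Each derivative is non-negative and non-decreasing, so $\phi$ extends smoothly to $[0,1)$. The Taylor remainder $r_n(t)=\frac{t^n}{(n-1)!}\int_0^1(1-s)^{n-1}\phi^{(n)}(st)ds$ lies between $0$ and $\phi(t)$, and $r_n(t)/t^n$ is non-decreasing. For $t<t'<1$ we get $r_n(t)\leq(t/t')^n\phi(t')\to0$.
\end{proof}

\begin{thm}\label{th:structure}
The formulas
\begin{equation}\label{eq:mixture}
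f_t(z)=\sum_{\gamma,k:\,\gamma_k=z}\eta(\gamma)\bino_{L(\gamma),t}(k) \ , \quad
g_t(xy)=\sum_{\gamma,k:\,\gamma_k=x,\,\gamma_{k+1}=y}\eta(\gamma)L(\gamma)\bino_{L(\gamma)-1,t}(k),
\end{equation}
with $h_t$ given by the last equation of~\eqref{eq:BB}, define a bijection from the Gibbs lifts onto the $W_{1,+}$-geodesics from $f_0$ to $f_1$. The circulation is the class of the weight of $\eta$, and the total flux is $m_\eta$. Moreover, the first point of Definition~\ref{def:geod} follows from the other conditions.
\end{thm}

\begin{proof}
Let $\eta$ be a Gibbs lift. Multiplying the series~\eqref{eq:series} shows that the functions~\eqref{eq:mixture} are $P_t(z)Q_t(z)$ and $P_t(x)w(xy)Q_t(y)$. For $z\in G_+$ and $0<t<1$, both $P_t(z)$ and $Q_t(z)$ are positive and their product is at most $1$, so both series converge. Termwise differentiation gives~\eqref{eq:PQ}, and~\eqref{eq:BB} follows. The curve $(f_t)$ is continuous on $[0,1]$ by dominated convergence, and it has the right endpoints.

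\medskip

Pick $\gamma$ with law $\eta$ and independent uniform variables $U_1,U_2,\ldots$ on $[0,1]$. Let $X_t$ be the vertex of $\gamma$ whose index is the number of $i\leq L(\gamma)$ with $U_i\leq t$. It has law $f_t$, and for $s<t$ the couple $(X_s,X_t)$ belongs to $D_u$. Proposition~\ref{prop:potential} and~\eqref{eq:length} give
$$W_1(f_s,f_t)=\mathbb{E}\,d(X_s,X_t)=(t-s)W_1(f_0,f_1).$$
We have obtained a $W_{1,+}$-geodesic whose circulation is the class of $w$. Its total flux is $m_\eta$ because $\int_0^1n\bino_{n-1,t}(k)dt=1$.

\medskip

Suppose that a second Gibbs lift $\eta'$ gives the same $f_t$ and $g_t$. Then $\log P_t$ and $\log P'_t$ have the same derivative $V_{-,t}$, so $P'_t=\lambda P_t$ for a positive function $\lambda$ on $G_+$. It follows that $Q'_t=Q_t/\lambda$ and $w'(xy)=w(xy)\lambda(y)/\lambda(x)$. Letting $t$ tend to $0$ and to $1$ gives $a'=\lambda a$ and $b'=b/\lambda$. Hence $\eta'=\eta$.

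\medskip

Finally, let $(f_t,g_t,h_t)$ and $w,P_t,Q_t$ be as in Proposition~\ref{prop:PQ}. By~\eqref{eq:PQ}, the $k$-th derivative of $P_t(z)$ is the finite sum of the positive terms $P_t(e_0(\alpha))w(\alpha)$ over the oriented paths $\alpha$ of length $k$ ending at $z$. Lemma~\ref{lem:bernstein}, applied to $P_t(z)$ and similarly to $Q_{1-t}(z)$, gives~\eqref{eq:series} with $a:=P_{0^+}\geq0$ and $b:=Q_{1^-}\geq0$. Define $\eta$ by~\eqref{eq:gibbs} on all oriented paths of $G_+$. Then~\eqref{eq:fgh} gives~\eqref{eq:mixture}. Summing over $z$ shows that $\eta$ has mass $1$, and letting $t$ tend to $0$ and to $1$ shows that its endpoints have laws $f_0$ and $f_1$. In particular $\eta$ is carried by $\Gamma$, $a>0$ on $S_0$ and $b>0$ on $S_1$. So $\eta$ is a Gibbs lift. The first point of Definition~\ref{def:geod} has not been used.
\end{proof}

\section{Existence and uniqueness of $W_{1,+}$-geodesics}\label{sec:Existence}

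\subsection{Prescribing the circulation}

The following scaling lemma is classical for finite matrices~\cite{Sin}. For kernels without zeros, see~\cite{GNB}.

\begin{lem}\label{lem:scaling}
Let $D$ be the support of a coupling $\pi^0\in\Pi(f_0,f_1)$ and let $c:D\to(0,\infty)$. There is exactly one $\pi\in\Pi(f_0,f_1)$ carried by $D$ such that, for every cycle lying in $D$,
\begin{equation}\label{eq:invariance}
\prod_i\frac{\pi(x_i,y_i)}{c(x_i,y_i)}=\prod_i\frac{\pi(x_{i+1},y_i)}{c(x_{i+1},y_i)}.
\end{equation}
It is also the only coupling of the form $a(x)c(x,y)b(y)1_D(x,y)$ with $a,b$ positive.
\end{lem}

\begin{proof}
Let $(D_k)$ be finite sets increasing to $D$. Let $\pi_k$ minimize $\sum_{D_k}\pi\log(\pi/c)$ among the couplings which agree with $\pi^0$ outside $D_k$. Since $\pi^0$ is positive on $D_k$ and $x\log x$ has slope $-\infty$ at $0$, the minimizer is positive on $D_k$. Differentiating in the direction $\sum_i(\delta_{(x_i,y_i)}-\delta_{(x_{i+1},y_i)})$ gives~\eqref{eq:invariance} for the cycles lying in $D_k$. Any limit point $\pi$ of $(\pi_k)$ then satisfies~\eqref{eq:invariance} for all cycles lying in $D$.

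\medskip

Suppose that $\pi(x_1,y_1)=0$ at a point of $D$. Lemma~\ref{lem:cycle} with $\pi'=\pi^0$ gives a cycle lying in $D$ for which the left-hand side of~\eqref{eq:invariance} is zero and the right-hand side is not. So $\pi>0$ on $D$. The alternating sums of $\log(\pi/c)$ vanish along all closed walks of the bipartite graph with edge set $D$, hence $\pi=a(x)c(x,y)b(y)$ on $D$. Conversely, any coupling of this form satisfies~\eqref{eq:invariance}.

\medskip

If $\pi'\neq\pi$ were another solution, Lemma~\ref{lem:cycle} would give a cycle lying in $D$ such that passing from $\pi$ to $\pi'$ strictly increases the left-hand side of~\eqref{eq:invariance} and strictly decreases the right-hand side. This is impossible.
\end{proof}

\begin{thm}\label{th:circ}
For any $f_0,f_1$ and any weight $w$, there is exactly one $W_{1,+}$-geodesic from $f_0$ to $f_1$ whose circulation is the class of $w$.
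\end{thm}

\begin{proof}
By Theorem~\ref{th:structure}, we must show that there is exactly one Gibbs lift with weight $w$. Set
\begin{equation}\label{eq:c}
c(x,y):=\frac{1}{d(x,y)!}\sum_{\gamma\in\Gamma_{x,y}}w(\gamma)
\end{equation}
for $(x,y)\in\mathcal{C}$. By Proposition~\ref{prop:full}, formula~\eqref{eq:gibbs} defines a lift if and only if $\pi=a(x)c(x,y)b(y)1_{\mathcal{C}}$ is a coupling of $f_0,f_1$. The lift is then determined by $\pi$, since it shares the mass $\pi(x,y)$ among the paths of $\Gamma_{x,y}$ proportionally to $w(\gamma)$. We conclude by Lemma~\ref{lem:scaling} with $D=\mathcal{C}$.
\end{proof}

As $H^1(G_+,\mathbb{R})$ vanishes exactly when $G_+$ is a forest, the first two points of Theorem~\ref{th:main} are proven. The choice $w=1$ gives the only geodesic for which the logarithm of the velocity is a gradient. For finite supports, it is the canonical geodesic of~\cite{Hil2}.

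\subsection{Prescribing the flux}

We denote the concatenation of oriented paths by juxtaposition.

\begin{lem}\label{lem:window}
Let $\eta^0$ be a lift with positive flux $m$, and let $(\Gamma_n)$ be finite sets increasing to $\Gamma$. Let $\eta_n$ minimize $\sum_{\gamma\in\Gamma_n}\eta(\gamma)\log(L(\gamma)!\,\eta(\gamma))$ among the lifts with flux $m$ which agree with $\eta^0$ outside $\Gamma_n$. Every limit point of $(\eta_n)$ in $\ell^1$ is a Gibbs lift with flux $m$.
\end{lem}

\begin{proof}
Write $\hat\eta(\gamma):=L(\gamma)!\,\eta(\gamma)$. Let $z\in G_+$, let $\alpha,\alpha'$ be oriented paths from $S_0$ to $z$, and let $\beta,\beta'$ be oriented paths from $z$ to $S_1$. We claim that, when the four concatenations belong to $\Gamma_n$, the lift $\eta=\eta_n$ satisfies
\begin{equation}\label{eq:swap}
\hat\eta(\alpha\beta)\,\hat\eta(\alpha'\beta')=\hat\eta(\alpha\beta')\,\hat\eta(\alpha'\beta).
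\end{equation}
We may assume that $\alpha\neq\alpha'$, that $\beta\neq\beta'$ and, by symmetry, that the left-hand side is positive. Moving a small mass from each of $\alpha\beta$, $\alpha'\beta'$ to $\alpha\beta'$, $\alpha'\beta$ preserves the constraints. If the right-hand side were zero, this would decrease the functional with slope $-\infty$. So the four masses are positive, and~\eqref{eq:swap} says that the derivative vanishes.

\medskip

A limit point $\eta$ is a lift with flux $m$ which satisfies all the identities~\eqref{eq:swap}. For each $z\in G_+$, the matrix $(\hat\eta(\alpha\beta))_{\alpha,\beta}$ is non-zero because $m>0$, so it has rank one. Write it as $A(\alpha)B(\beta)$ with $A,B\geq0$. Given an edge $x\to y$, choose $\beta$ starting from $y$ with $B(\beta)>0$, and set $w(xy):=B((xy)\beta)/B(\beta)$. For $\alpha$ ending at $x$, the two ways of cutting $\alpha(xy)\beta$ give $A(\alpha(xy))=A(\alpha)w(xy)$. By induction we obtain~\eqref{eq:gibbs}, where $a$ and $b$ are the values of $A$ and $B$ on paths of length zero. Finally $w$, $a$ and $b$ are positive, because $m$, $f_0$ and $f_1$ are positive on $E(G)$, $S_0$ and $S_1$.
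\end{proof}

\begin{thm}\label{th:flux}
Suppose that $W_1(f_0,f_1)<\infty$. The total flux is a bijection from the $W_{1,+}$-geodesics from $f_0$ to $f_1$ onto the set of summable functions $m:E(G)\to(0,\infty)$ with $\nabla m=f_0-f_1$.
\end{thm}

By Lemma~\ref{lem:markov} and~\eqref{eq:length}, these functions have total mass $W_1(f_0,f_1)$. They are the optimal flows which charge every oriented edge.

\begin{proof}
The total flux belongs to this set by~\eqref{eq:length}, and surjectivity follows from Lemmas~\ref{lem:markov} and~\ref{lem:window}. It remains to show that two Gibbs lifts $\eta,\eta'$ with the same flux are equal. Formally, $\log(\eta'/\eta)$ has the same mean under both, but we do not know that these means exist. We therefore localize.

\medskip

Fix a finite set $K_0\subset G_+$, and let $K$ be the finite set of vertices $z$ such that $x\leq z\leq y$ for some $x,y\in K_0$. An oriented path with both endpoints in $K$ stays in $K$. If $\gamma\in\Gamma$ meets $K$, its vertices in $K$ are thus consecutive. We call \emph{trace} of $\gamma$ the subpath formed by these vertices, together with the preceding vertex and the following vertex when they exist. There are finitely many traces.

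\medskip

Let $\sigma$ be a trace, going from $x$ to $y$. The paths with trace $\sigma$ are the paths $\alpha\sigma\beta$, where $\alpha$ has length zero if $x\in K$ and is any oriented path from $S_0$ to $x$ otherwise, and similarly for $\beta$. We denote by $\eta[\sigma]$ their total mass. Using the series~\eqref{eq:series}, set
$$\rho(\sigma):=\tilde P(x)\,\frac{w(\sigma)}{3^{L(\sigma)}L(\sigma)!}\,\tilde Q(y) \ , \quad (\tilde P,\tilde Q):=\begin{cases}(a,b)&\text{on }K,\\ (P_{1/3},Q_{2/3})&\text{outside }K.\end{cases}$$
Expanding the series gives
$$\rho(\sigma)=\sum_{\gamma=\alpha\sigma\beta}\eta(\gamma)\,\frac{L(\gamma)!}{L(\alpha)!\,L(\sigma)!\,L(\beta)!}\,3^{-L(\gamma)},$$
the sum being over the paths with trace $\sigma$. The coefficient of $\eta(\gamma)$ lies between $3^{-L(\gamma)}$ and $1$. Writing $\rho(\sigma)=\eta[\sigma]e^{-\delta(\sigma)}$, we deduce from Jensen's inequality that
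\begin{equation}\label{eq:delta}
0\leq\eta[\sigma]\,\delta(\sigma)\leq\log3\sum_{\gamma=\alpha\sigma\beta}L(\gamma)\eta(\gamma).
\end{equation}
Define $\rho'$ and $\delta'$ from $\eta'$ in the same way.

\medskip

Consider the function on $\Gamma$ equal to $\log(\rho'/\rho)$ evaluated at the trace, and to zero on paths which miss $K$. It is a finite linear combination of indicators of the events ``$\gamma$ starts at $x$'', ``$\gamma$ ends at $y$'' and ``$\gamma$ uses a given edge''. Indeed, the factorials and the powers of $3$ cancel in the quotient, and a term $\log(\tilde P'/\tilde P)(x)$ with $x\notin K$ can be attached to the edge by which $\gamma$ enters $K$, and likewise for $\tilde Q$. These events have the same probabilities under $\eta$ and $\eta'$, so
\begin{equation}\label{eq:zero}
\sum_\sigma(\eta'[\sigma]-\eta[\sigma])\log\frac{\rho'(\sigma)}{\rho(\sigma)}=0.
\end{equation}
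If $\sigma\subset K$, then $\sigma$ is the only path with this trace, and $\rho'(\sigma)/\rho(\sigma)=\eta'(\sigma)/\eta(\sigma)$. For the other traces, omitting $\sigma$ from the notation,
$$(\eta'-\eta)\log\frac{\rho'}{\rho}=(\eta'-\eta)\log\frac{\eta'}{\eta}-(\eta'-\eta)(\delta'-\delta)\geq-\eta'\delta'-\eta\delta.$$
Combining this with~\eqref{eq:delta} and~\eqref{eq:zero}, we obtain
$$\sum_{\gamma\subset K}(\eta'(\gamma)-\eta(\gamma))\log\frac{\eta'(\gamma)}{\eta(\gamma)}\leq\log3\sum_{\gamma\not\subset K}L(\gamma)\,(\eta(\gamma)+\eta'(\gamma)).$$
As $K_0$ increases to $G_+$, the right-hand side tends to zero by~\eqref{eq:length}, since $W_1(f_0,f_1)<\infty$. All the terms on the left are non-negative, so $\eta=\eta'$.
\end{proof}

\subsection{A counterexample at infinite distance}

The mechanism below is akin to Simons' observation~\cite{Simons} that the mean of a sum of three non-integrable random variables is not determined by their individual laws. We realize it with a variant of the mapping telescope of the degree two map of the circle.

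\begin{thm}\label{th:counter}
There are a connected graph of bounded degree, a vertex $p_0$, and distributions $f_0,f_1$ with
$$\sum_{x:\,d(p_0,x)>R}(f_0(x)+f_1(x))=O(1/R),$$
which are joined by two distinct $W_{1,+}$-geodesics having the same total flux.
\end{thm}

\begin{proof}
\emph{Step 1: a two-dimensional complex.} For $k\geq0$, take two points $p_k,q_k$ and the following directed segments:
\begin{itemize}
\item $\ell_k^j$ from $p_k$ to $q_k$, for $j\in\{0,1,2\}$, omitting $\ell_0^1$;
\item $r_k^i$ from $p_k$ to $p_{k+1}$ and $\bar r_k^i$ from $q_k$ to $q_{k+1}$, for $i\in\{0,1\}$.
\end{itemize}
Attach four square faces $F_k^{ij}$, $i,j\in\{0,1\}$, for each $k$, and one two-sided face $F_*$, with oriented boundaries
$$\partial F_k^{ij}=\ell_k^{2j}+\bar r_k^i-\ell_{k+1}^{i+j}-r_k^i \ , \quad \partial F_*=\ell_0^0-\ell_0^2.$$
The \emph{rank} of a point, segment or face is its lower index, and $F_*$ has rank $0$. Every segment is a side of some face. Set $\xi(F_k^{ij}):=(2j-1)2^{-k}$ and $\xi(F_*):=2$. Since $\sum_{i,j}(2j-1)\partial F_k^{ij}=2(\ell_k^2-\ell_k^0)-(\ell_{k+1}^2-\ell_{k+1}^0)$, we have
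\begin{equation}\label{eq:xi}
\sum_F\xi(F)\,\partial F=0.
\end{equation}
Set also $\omega(\ell_k^j):=j2^k$, $\omega(r_k^i):=0$ and $\omega(\bar r_k^i):=i2^{k+1}$, and extend $\omega$ linearly. Then
\begin{equation}\label{eq:omega}
\omega(\partial F_k^{ij})=0 \ , \quad \omega(\partial F_*)=-2.
\end{equation}

\emph{Step 2: the graph.} A \emph{corner} is a couple $\kappa=(z,F)$, where $z$ is one of the points of the face $F$. Its rank is that of $F$. There are at most $18$ corners of each rank, and we give them distinct labels $\nu_\kappa\in\{20,\ldots,39\}$. Let $N\geq2$ be an integer, to be chosen later. The letter $C$ denotes constants independent of $N$.

\medskip

Take one vertex for each point, segment and face, and two vertices $x_\kappa,y_\kappa$ for each corner. Points, segments and faces of rank $k$ receive the respective heights $u=40N2^k$, $100N2^k$ and $300N2^k$. For a corner of rank $k$ we set $u(x_\kappa):=\nu_\kappa N2^k$ and $u(y_\kappa):=16u(x_\kappa)$. Draw arrows from $x_{(z,F)}$ to $z$, from each point to the segments containing it, from each segment to the faces containing it, and from $F$ to $y_{(z,F)}$. The height increases along each arrow. Replace each arrow by a path whose length is the difference of heights, along which $u$ increases by unit steps. The resulting graph $G$ is connected and has bounded degree, and $u$ is $1$-Lipschitz on it.

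\medskip

An ascending path from some $x_\kappa$ to some $y_{\kappa'}$ goes through one point, one segment and one face, and the ranks of $\kappa$ and $\kappa'$ differ by at most one. Its rank $k(\gamma)$ is defined as that of $\kappa$. There are at most $C$ paths of each rank. We call the path \emph{matched} if $\kappa=\kappa'$. A corner $\kappa=(z,F)$ has exactly two matched paths: $\gamma_\kappa^+$, through the side by which $\partial F$ leaves $z$, and $\gamma_\kappa^-$, through the side by which $\partial F$ arrives at $z$. For $s=\pm1$, set
$$\eta^s(\gamma_\kappa^\pm):=\frac{2|\xi(F)|\pm s\,\xi(F)}{144},$$
and $\eta^s:=0$ on unmatched paths. The sum of $|\xi(F)|$ over all corners is $36$, so $\eta^s$ is a probability distribution.

\medskip

The laws $f_0,f_1$ of the endpoints do not depend on $s$, and neither does the flux $m$. Indeed, on an arrow from a segment to a face, the two terms containing $s$ cancel. On an arrow from a point to a segment $\ell$, they add up to a multiple of the coefficient of $\ell$ in~\eqref{eq:xi}. On the remaining arrows the flux is a value of $f_0$ or $f_1$.

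\medskip

Every edge of $G$ lies on a matched path. By Proposition~\ref{prop:potential}, the $W_1$-orientation is therefore the ascending one, $\Gamma$ is the set of paths described above, and both $\eta^s$ are lifts with the same positive flux $m$. Corners of rank $k$ carry mass at most $C2^{-k}$, at distance at most $CN2^k$ from $p_0$, which gives the tail bound.

\medskip

\emph{Step 3: unmatched paths are expensive.} For $\gamma\in\Gamma$, let $i:=u(e_0(\gamma))$, $o:=u(e_1(\gamma))$ and
$$\Delta(\gamma):=-\log\bino_{o,1/16}(i)\geq0.$$
As $L(\gamma)=o-i$, the difference $\Delta(\gamma)-\log (L(\gamma)!)$ is the sum of a function of $e_0(\gamma)$ and a function of $e_1(\gamma)$. Let $k=k(\gamma)$. If $\gamma$ is matched, then $i=o/16$ is the mode of the binomial law, so $\Delta(\gamma)\leq\log(o+1)\leq\log(640N2^k)$. Otherwise $i$ and $o/16$ are the heights of two different vertices $x_\kappa,x_{\kappa'}$, so $|i-o/16|\geq N2^{k-1}$, while $o\leq1280N2^k$. Hoeffding's inequality then gives
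$$\Delta(\gamma)\geq\frac{2(i-o/16)^2}{o}\geq\frac{N2^k}{2560}.$$

Apply Lemma~\ref{lem:window} with $\eta^0=\eta^s$, taking for $\Gamma_n$ the paths of rank at most $n$. The difference $\eta_n-\eta^s$ is finitely supported and has zero marginals, so we may replace $\log (L!)$ by $\Delta$ when comparing the two values of the functional:
$$\sum_{\Gamma_n}\eta_n(\log\eta_n+\Delta)\leq\sum_{\Gamma_n}\eta^s(\log\eta^s+\Delta)\leq C\log N.$$
Since $\eta_n(\gamma)\leq f_0(e_0(\gamma))\leq2^{-k(\gamma)}$, we have $\sum_{\Gamma_n}\eta_n\log\eta_n\geq-C$. Unmatched paths outside $\Gamma_n$ have no mass, hence
\begin{equation}\label{eq:unmatched}
\sum_{\gamma\text{ unmatched}}2^{k(\gamma)}\eta_n(\gamma)\leq C\,\frac{\log N}{N}.
\end{equation}

\emph{Step 4: the limit remembers $s$.} We define a function $\theta$ on arrows, and write $\theta(\gamma)$ for its sum along $\gamma$. It vanishes on the arrows containing some $x_\kappa$ or $y_\kappa$. On an arrow from a point $z$ to a segment $\ell$, it equals $\omega(\ell)$ if $z$ is the origin of $\ell$, and $0$ otherwise. Whatever its values on the arrows into a face $F$, the differences $\theta(\gamma_\kappa^+)-\theta(\gamma_\kappa^-)$ over the corners of $F$ add up to $\omega(\partial F)$. Give the value $0$ to one of these arrows, and choose the other values successively around $F$ so that all the differences but one vanish. By~\eqref{eq:omega}, the remaining one also vanishes, except at one corner $\kappa_*$ of $F_*$, where it equals $-2$.

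\medskip

For $\gamma$ starting at $x_\kappa$, set $\Phi(\gamma):=\theta(\gamma)-\theta(\gamma_\kappa^-)$. Then $|\Phi(\gamma)|\leq C2^{k(\gamma)}$, and $\Phi$ vanishes on all matched paths except $\gamma_*:=\gamma_{\kappa_*}^+$, where it equals $-2$. The finitely supported difference $\eta_n-\eta^s$ has zero flux and zero marginals, so $\sum(\eta_n-\eta^s)\Phi=0$. With~\eqref{eq:unmatched}, this gives
$$|\eta_n(\gamma_*)-\eta^s(\gamma_*)|\leq C\,\frac{\log N}{N}$$
for all $n$. But $\eta^{1}(\gamma_*)-\eta^{-1}(\gamma_*)=1/36$. For $N$ large, limit points of $(\eta_n)$ for $s=1$ and for $s=-1$ are thus distinct Gibbs lifts with flux $m$. We conclude by Theorem~\ref{th:structure}.
\end{proof}

This completes the proof of Theorem~\ref{th:main}. Note that the distributions of Theorem~\ref{th:counter} have finite moments of every order $p<1$.

\subsection{The link with entropic interpolations}

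Let $J(x,y)>0$ be arbitrary jump rates between adjacent vertices, and let $R_\ve(x,y)>0$ be the transition function at time $\ve$ of the corresponding minimal Markov chain. By Lemma~\ref{lem:scaling} with $D=S_0\times S_1$, there is a unique coupling $\pi^\ve$ of $f_0,f_1$ of the form $a(x)R_\ve(x,y)b(y)$ on $S_0\times S_1$. The entropic interpolation is
$$f_t^\ve(z):=\sum_{x,y}\pi^\ve(x,y)\,\frac{R_{\ve t}(x,z)\,R_{\ve(1-t)}(z,y)}{R_\ve(x,y)}.$$
The convergence of these curves as $\ve\to0$ is due to L\'eonard~\cite{Leo} under his integrability assumptions. It needs none:

\begin{prop}
For any $f_0,f_1$ and $J$, the distributions $f_t^\ve$ converge pointwise, as $\ve\to0$, to the $W_{1,+}$-geodesic whose circulation is the class of the restriction of $J$ to $E(G)$.
\end{prop}

\begin{proof}
Define $c$ on $G\times G$ by~\eqref{eq:c} with $w=J$. Balls are finite, so the chain started from $x$ makes more than $d(x,y)$ jumps before time $\ve$ with probability $O(\ve^{d(x,y)+1})$. Hence $R_\ve(x,y)\sim c(x,y)\ve^{d(x,y)}$. For a cycle lying in $S_0\times S_1$, identity~\eqref{eq:invariance} for $\pi^\ve$ gives
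$$\prod_i\frac{\pi^\ve(x_{i+1},y_i)}{c(x_{i+1},y_i)}=(1+o(1))\,\ve^{\sum_id(x_{i+1},y_i)-\sum_id(x_i,y_i)}\prod_i\frac{\pi^\ve(x_i,y_i)}{c(x_i,y_i)}.$$
Let $\pi$ be a limit point of $(\pi^\ve)$. The left-hand side is bounded, so the exponent is non-negative whenever all the $\pi(x_i,y_i)$ are positive. Thus $\pi$ is monotone, and is carried by $\mathcal{C}$. For cycles lying in $\mathcal{C}\subset D_u$ the exponent is zero, so $\pi$ satisfies~\eqref{eq:invariance}. By Lemma~\ref{lem:scaling}, $\pi^\ve$ converges in $\ell^1$ to the coupling found in the proof of Theorem~\ref{th:circ}.

\medskip

For $0<t<1$, the quotient in the definition of $f_t^\ve$ is at most $1$. It tends to
$$\frac{c(x,z)\,c(z,y)}{c(x,y)}\,t^{d(x,z)}(1-t)^{d(z,y)}$$
if $z$ lies on a geodesic from $x$ to $y$, and to $0$ otherwise. Summing against $\pi^\ve$ gives the first formula of~\eqref{eq:mixture} in the limit.
\end{proof}

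\begin{remark}
No edge is oriented in both directions, so every weight is the restriction of symmetric jump rates. By Theorem~\ref{th:circ}, the curves $(f_t)$ of the $W_{1,+}$-geodesics are therefore exactly the zero-temperature limits of the entropic interpolations of random walks with symmetric rates. The limit depends on the walk only through a class in $H^1(G_+,\mathbb{R})$.
\end{remark}

\end{document}
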